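\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\del}{\partial}
\newcommand{\Tn}{\Theta_{\mathrm{null}}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Scorza quartics and abelian integrals of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farkas and Izadi expressing the
Scorza quartic of an even spin curve through theta functions. A first polar
of their quartic is the leading term of a sum of $g$ abelian integrals in
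separate variables. It is therefore a sum of $g$ cubes, and this is Scorza's
condition. We also recover, from two local equations, their description of
the stable limit of the Scorza curve at a vanishing theta-null.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 3$ and let
$\eta$ be a theta characteristic with $h^0(C,\eta)=0$. The \emph{Scorza
correspondence} of this pair is
\[
S(C,\eta):=\bigl\{(x,y)\in C\times C:\ H^0(C,\eta(x-y))\neq 0\bigr\}.
\]
At each of its points, the sections of $\eta(x-y)$ and $\eta(y-x)$ multiply
to a canonical form $h_{x,y}$, defined up to scale. Put
$V:=H^0(C,\omega_C)^{\vee}$ and write $\del_x$ for the derivative on $V$ in
the direction of the canonical image of $x$. For a general point $[C,\eta]$
of the even spin moduli space $\cS_g^+$, the \emph{Scorza quartic}
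$F(C,\eta)$ is the non-zero quartic form $G$ on $V$, unique up to scale,
such that
\begin{equation}\label{eq:scorza}
\del_x\del_y G\in \bC\cdot h_{x,y}^2\qquad\text{for all }(x,y)\in S(C,\eta).
\end{equation}
Dolgachev and Kanev \cite{DK}, following Scorza, obtained existence and
uniqueness under three hypotheses, which Takagi and Zucconi \cite{TZ} later
checked for the general spin curve.

\subsection*{The Scorza quartic via theta functions}
The main result of Farkas and Izadi on this quartic
\cite[Theorems 0.5 and 0.6]{FI} constructs it from the divisor
$\Theta:=\{\xi\in JC: H^0(C,\eta\otimes\xi)\neq 0\}$. Let
$\theta=\theta_0+\theta_2+\theta_4+\cdots$ be the Taylor series of the even
theta function on $V$ defining $\Theta$, and consider the maps
\[
\Sym^2V\xrightarrow{\ \mu\ }H^0\bigl(\Theta,\cO_\Theta(2\Theta)\bigr)
\xrightarrow{\ \mathrm{res}^{-1}\ }H^0(JC,2\Theta)_0
\xrightarrow{\ \varphi^*\ }\Sym^2H^0(C,\omega_C).
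\]
Here $\mu(u\cdot v)=(\del_u\theta\cdot\del_v\theta)_{|\Theta}$, and the
subscript $0$ indicates sections vanishing at the origin. The restriction
map $\mathrm{res}$ is bijective because $h^0(\cO_{JC}(\Theta))=1$,
$h^1(\cO_{JC}(\Theta))=0$ and $\theta_0\neq 0$. As in \cite{FI}, the map
$\varphi^*$ takes the quadratic Taylor term at the origin. Equivalently, it
is the pull-back under the difference map $C\times C\to JC$, see
\cite[4.5]{W} or Remark \ref{rem:pullback}.

\begin{theorem}[Farkas--Izadi]\label{thm:main}
Let $\eta$ be ineffective and set $F:=\frac12\theta_2^2-\theta_0\theta_4$.
\begin{enumerate}
\item The composition $\varphi^*\circ\mathrm{res}^{-1}\circ\mu$ is the
polarization $u\cdot v\mapsto\del_u\del_vF$.
\item For every $(x,y)\in S(C,\eta)$, the quadric $\del_x\del_yF$ is a
non-zero multiple of $h_{x,y}^2$.
\item If $[C,\eta]$ is general, every solution of \eqref{eq:scorza} is a
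multiple of $F$. Thus $F$ is the Scorza quartic.
\item At a spin curve with $h^0=2$, the limit of the Scorza quartics is
twice the quadric tangent cone of $\Theta$ at the origin.
\end{enumerate}
\end{theorem}

The substance of the theorem is (2). The treatment in \cite{FI} is set up
through Wirtinger duality. It decomposes the intersections of $\Theta$ with
its translates on $C^{(g-1)}$ and then uses the description of the tangent
hyperplanes of $\Theta$. Cottone and Russo \cite[Proposition 1.2]{CR1}, who
state (2) for every ineffective $\eta$, derive it from a degenerate form of
Fay's trisecant identity \cite[Corollary 2.12]{Fay} and the Riemann--Kempf
theorem. Both proofs identify a second order theta function with a product
$\theta(z+a)\theta(z-a)$ and then compute its tangent cone.

Our proof has neither of these steps, and the only result on Jacobian theta
functions that it uses is Riemann's vanishing theorem. In the coordinates
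$t_1,\ldots,t_g$ of Jacobi inversion, $\del_x\log\theta$ is a sum of
functions of one variable each, and so is every linear form on $V$. Once the
linear part of $\del_x\log\theta$ is removed, the leading term is
proportional to $\del_xF$. Hence $\del_xF=\sum c_it_i^3$, and one more
derivative gives \eqref{eq:scorza}.

The separation of variables is classical, see \cite{B}, and we prove it in
Lemma \ref{lem:sep}. That \eqref{eq:scorza} amounts to the first polars
being sums of cubes is also known, see \cite{DK} for $g=3$ and
\cite[Lemma 1.4]{CR2} in general. Our contribution is to connect these two
facts. For (1) we use $\log\theta$ as in \cite{CR1}. Part (3) could be
quoted from \cite{DK,TZ} or \cite[Lemma 1.2]{CR2}, but we include the few
lines that it takes.

\subsection*{The Scorza curve at a vanishing theta-null}
The first theorem of \cite{FI} concerns the divisor $\Tn\subseteq\cS_g^+$
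where $\eta$ is effective. At its general point, $|\eta|$ is a base point
free, simply branched pencil. The Wronskian $W\in H^0(C,\omega_C^{\otimes2})$
of the pencil vanishes simply at the ramification points
$x_1,\ldots,x_{4g-4}$. Let $\widetilde C_\eta$ be the double cover $w^2=W$
of $C$ inside the total space of $\omega_C$, and put
$\widetilde\Gamma_\eta:=\{(x,y): H^0(C,\eta(-x-y))\neq0\}$.

\begin{theorem}[Farkas--Izadi]\label{thm:null}
Suppose that $|\eta|$ is a base point free, simply branched pencil. Along
any arc of ineffective spin curves tending to $[C,\eta]$, the stable limit
of the Scorza curves is $\widetilde\Gamma_\eta\cup\widetilde C_\eta$, with
nodes at the $4g-4$ points $(x_i,x_i)$.
\end{theorem}

The limiting cycle in $C\times C$ was found for $g=3$ by Grushevsky and
Salvati Manni \cite{GS}, see also \cite[Theorem 6.4]{F}. We rescale the
Szeg\H{o} kernel, as is customary in work on superperiods, see
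\cite[2.3]{DN}. The residue theorem then replaces the cohomology
calculations on $C^{(2)}$ in \cite{FI}, and the stable reduction is given by
two equations.

We do not revisit the results of \cite{FI} on the boundary of
$\overline{\cS}_g^+$ or on the Szeg\H{o}--Hodge class. The formula stated
there for that class cannot hold for $g=3$, see Remark \ref{rem:hodge}.

\section{Szeg\H{o} kernels and the fibres of the Scorza correspondence}

\subsection{Theta functions}
Write $JC=V/\Lambda$. A local coordinate at $x\in C$ determines an
evaluation vector $\phi(x)\in V$, which is the derivative of the
Abel--Jacobi map, and $\del_x=\del_{\phi(x)}$. We use the same letter for a
point and its coordinate, and we trivialize $\eta$ by $\sqrt{dx}$.
Translation by a period adds an affine function to $\log\theta$, so the
second derivatives of $\log\theta$ are meromorphic functions on $JC$.
Riemann's vanishing theorem \cite[II.3]{M} reads as follows:

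\smallskip
\noindent(R) \emph{Let $E$ be an effective divisor of degree $g$. The
pull-back of $\theta$ under $q\mapsto\eta^{\vee}(E-q)$ has divisor $E$ if
$h^0(E)=1$, and it is identically zero otherwise.}

\subsection{The Szeg\H{o} kernel}\label{ss:szego}
Let $\eta$ be ineffective. Then $\eta\boxtimes\eta$ has no cohomology, so
the sequence
\[
0\longrightarrow\eta\boxtimes\eta\longrightarrow\eta\boxtimes\eta(\Delta)
\longrightarrow\cO_\Delta\longrightarrow0
\]
shows that $\eta\boxtimes\eta(\Delta)$ has a unique section of the form
$s(x,y)=\frac{1}{x-y}+(\text{holomorphic})$ near the diagonal $\Delta$. This
is the \emph{Szeg\H{o} kernel}. By uniqueness it is antisymmetric.

The section $s(x,\cdot)$ spans $H^0(C,\eta(x))$. Its divisor
$D_x\in|\eta(x)|$ has degree $g$, avoids $x$, and is the fibre of
$S(C,\eta)=\{s=0\}$ over $x$. For $(x,y)\in S(C,\eta)$ we normalize
\[
h_{x,y}:=s(x,\cdot)\,s(y,\cdot)\in H^0(C,\omega_C)\setminus\{0\}.
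\]
If $D_x=y_1+\cdots+y_g$ is reduced, then $\phi(y_1),\ldots,\phi(y_g)$ is a
basis of $V$, because $H^0(\omega_C(-D_x))=H^0(\eta(-x))=0$.

The divisor $D_x$ is reduced for a general triple $(C,\eta,x)$. As $\cS_g^+$
is irreducible \cite{Cor}, one example suffices. Take distinct Weierstrass
points $x,y_1,\ldots,y_g$ of a hyperelliptic curve. Since
$h^0(y_1+\cdots+y_g)=1$, the theta characteristic
$\cO_C(y_1+\cdots+y_g-x)$ is ineffective and has $D_x=y_1+\cdots+y_g$.

\section{Scorza quartics via separation of variables}

Let $\eta$ be ineffective and scale $\theta$ so that $\theta_0=1$. Expanding
the logarithm gives
\begin{equation}\label{eq:L}
L:=\theta_2-\log\theta=F+(\text{terms of degree}\geq6).
\end{equation}
Fix $x\in C$ and define $a\colon C^g\to JC$ by
$a(p):=\cO_C(p_1+\cdots+p_g-D_x)$. Note that $d(\del_xL)$ is a meromorphic
$1$-form on $JC$.

\begin{lemma}\label{lem:sep}
There is a differential $\Omega\in H^0(C,\omega_C(2x))$, with principal part
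$dq/(q-x)^2$, such that
$a^*d(\del_xL)=\sum_{i=1}^g\mathrm{pr}_i^*\,\Omega$.
\end{lemma}

\begin{proof}
Fix $p^0\in C^g$ and put $I:=\{i:p^0_i=x\}$. Lift $a$ near $p^0$ to a map
$z(p)$ with values in $V$, and consider the germ at $(p^0,x)$ of
\[
f(p,q):=\theta\Bigl(z(p)-\int_x^q\Bigr).
\]
The argument of $\theta$ represents $\eta^\vee(p_1+\cdots+p_g-q)$. Let
$N\subsetneq C^g$ be the subvariety where $h^0(p_1+\cdots+p_g)\geq2$. By (R),
the germ $f$ is divisible by $\prod_{i\in I}(p_i-q)$, and the quotient has no
zeros outside $N\times C$. Each component of the zero locus of the quotient
is then a component of the germ of $N\times C$, so it has an equation
independent of $q$. Therefore
\[
f(p,q)=e(p,q)\cdot n(p)\cdot\prod_{i\in I}(p_i-q),
\qquad\text{with $e$ a unit.}
\]
Take the logarithmic derivative in $q$ at $q=x$. The factor $n(p)$ drops
out, and we get
\[
(\del_xL)\bigl(z(p)\bigr)=-\sum_{i\in I}\frac1{p_i-x}+(\text{holomorphic}).
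\]
As $p^0$ was arbitrary, $a^*d(\del_xL)$ is a global section of
$\bigoplus_i\mathrm{pr}_i^*\,\omega_C(2x)$. By the K\"unneth formula it
equals $\sum_i\mathrm{pr}_i^*\,\Omega_i$, where each $\Omega_i$ has the
stated principal part. The $\Omega_i$ coincide because $a$ is symmetric.
\end{proof}

\begin{proposition}\label{prop:polar}
For every $(x,y)\in S(C,\eta)$ one has $\del_x\del_yF=h_{x,y}^2$.
\end{proposition}

\begin{proof}
Both sides are continuous in $(C,\eta,x,y)$, and $D_x$ varies continuously
with $(C,\eta,x)$. By \ref{ss:szego} we may thus assume that
$D_x=y_1+\cdots+y_g$ is reduced. Let $t_i$ be a coordinate centred at $y_i$,
and let $z_1,\ldots,z_g\in H^0(C,\omega_C)$ be the basis dual to the vectors
$\phi(y_i)$. Integrating Lemma \ref{lem:sep} from the point
$(y_1,\ldots,y_g)$ gives
\[
(\del_xL)\Bigl(\sum_{i=1}^g\int_{y_i}^{p_i}\Bigr)
=\sum_{i=1}^g\int_{y_i}^{p_i}\Omega .
\]
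By \eqref{eq:L}, the left side is $(\del_xF)\bigl(\sum t_i\phi(y_i)\bigr)$
plus terms of degree at least $4$ in the variables $t_i=t_i(p_i)$. In
particular, $\Omega$ vanishes to order at least two at every $y_i$. This
accounts for all its $2g$ zeros. Hence $\Omega=s(x,\cdot)^2$, since the two
sides have the same divisor and the same leading coefficient at $x$.

Write $s(x,\cdot)=b_it_i+O(t_i^2)$ near $y_i$. Comparing cubic terms, we find
\[
\del_xF=\frac13\sum_{i=1}^g b_i^2\,z_i^3 .
\]
The form $h_{x,y_i}=s(x,\cdot)s(y_i,\cdot)$ vanishes at $y_j$ for $j\neq i$
and takes the value $-b_i$ at $y_i$. So $h_{x,y_i}=-b_iz_i$, and
$\del_{y_i}\del_xF=b_i^2z_i^2=h_{x,y_i}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) For $u,v\in V$, the function
\[
\theta^2\,\del_u\del_vL=\del_u\theta\,\del_v\theta
-\theta\,\del_u\del_v\theta+\theta^2\,\del_u\del_v\theta_2
\]
is a section of $\cO_{JC}(2\Theta)$ restricting to $\mu(u\cdot v)$ on
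$\Theta$. By \eqref{eq:L} it vanishes at the origin and has quadratic term
$\del_u\del_vF$.

(2) This is Proposition \ref{prop:polar}.

(3) For general $[C,\eta]$ the curve $S=S(C,\eta)$ is reduced, by
\ref{ss:szego}. It is also connected, for the sequence
$0\to\cO(-S)\to\eta^\vee\boxtimes\eta^\vee\to\omega_\Delta^\vee\to0$ and the
K\"unneth formula give $H^1(C\times C,\cO(-S))=0$. Let $G$ satisfy
\eqref{eq:scorza}. By (2), we have $\del_x\del_yG=c\cdot\del_x\del_yF$ for a
regular function $c$ on $S$, which must be constant. For general $x$ the
points of $D_x$ span $V$, so $\del_x(G-cF)=0$. The corresponding vectors
$\phi(x)$ also span $V$, so $G=cF$.

(4) We drop the normalization $\theta_0=1$, so that $\theta$ and $F$ are
holomorphic in the period matrix. When $h^0(C,\eta)=2$, Riemann's
singularity theorem $\mathrm{mult}_0\,\Theta=h^0(C,\eta)$ gives $\theta_0=0$
and $\theta_2\neq0$. Thus $F$ specializes to the non-zero form
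$\frac12\theta_2^2$.
\end{proof}

\begin{remark}\label{rem:pullback}
Lemma \ref{lem:sep} also shows directly that the two descriptions of
$\varphi^*$ agree on the image of $\mathrm{res}^{-1}\circ\mu$. By continuity
we may take $[C,\eta]$ general. As in the proof of (3), the products
$\phi(x)\cdot\phi(y_1)$ with $D_x=y_1+\cdots+y_g$ reduced span $\Sym^2V$. The
pull-back of $\theta^2\del_x\del_{y_1}L$ under the difference map is the
symmetric holomorphic bidifferential
\[
B(p,q)=s(p,q)^2\cdot(\del_x\del_{y_1}L)(p-q).
\]
The $dp_1$-component of Lemma \ref{lem:sep}, at $p_j=p$ and $p_k=y_k$ for
$k\neq j$, gives $(\del_x\del_{y_1}L)(p-y_j)=\Omega(y_1)=0$ for $j\geq2$. So
$B$ is a multiple of $z_1\boxtimes z_1$. Letting $q$ tend to $p$ shows that
the multiple is $b_1^2$, that is, $B$ corresponds to $\del_x\del_{y_1}F$.
\end{remark}

\section{The stable Scorza curve along the theta-null divisor}

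\subsection{The pencil}
At a general point of $\Tn$, the system $|\eta|$ is a base point free pencil
\cite[Section 2]{T}. It is simply branched, meaning that every $D\in|\eta|$
contains at least $g-2$ distinct points. Indeed, $2D$ is canonical, and
curves having a canonical divisor supported at $n$ points depend on at most
$2g-2+n$ moduli \cite{KZ}, whereas $\dim\Tn=3g-4$.

Let $|\eta|$ be any such pencil and choose a basis $\sigma_1,\sigma_2$ of
$H^0(C,\eta)$. The section
\[
\delta(x,y):=\sigma_1(x)\sigma_2(y)-\sigma_2(x)\sigma_1(y)
\]
cuts out $C\times_{\PP^1}C=\Delta+\widetilde\Gamma_\eta$. Near the diagonal
put $u:=x-y$. The equation $A_0:=\delta/u$ of $\widetilde\Gamma_\eta$
restricts on $\Delta$ to $W=\sigma_1'\sigma_2-\sigma_2'\sigma_1$, which has
simple zeros. Hence $(u,A_0)$ are local coordinates at each $(x_i,x_i)$. At a
point $(x,y)\in\widetilde\Gamma_\eta$ off the diagonal, the pencil is
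unramified at $x$ or at $y$. It follows that $\widetilde\Gamma_\eta$ is
smooth.

\subsection{The stable reduction}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Let $\cC\to U$ be a family of smooth spin curves $(C_t,\eta_t)$ over a disc,
with central fibre $(C,\eta)$ and with $\eta_t$ ineffective for $t\neq0$. The
direct image of $\eta\boxtimes\eta(\Delta)$ from $\cC\times_U\cC$ to $U$ is
torsion free of rank one. Let $s_t$ be a generator. It is not divisible by
$t$, so $s_0\neq0$. Its residue along the diagonal is a function $r(t)$. For
$t\neq0$ the section $s_t$ is $r(t)$ times the Szeg\H{o} kernel, so
$r\not\equiv0$ and all the $s_t$ are antisymmetric.

The differential $\sigma_1\cdot s_0(\cdot,y)$ is regular away from $y$, so
its residue $r(0)\sigma_1(y)$ at $y$ vanishes. Thus $r(0)=0$, and $s_0$ lies
in $\bigwedge^2H^0(C,\eta)$. We scale so that $s_0=\delta$. After the base
change $t\mapsto t^2$ and shrinking $U$, we can write $r=-\rho^2$, where
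$\rho(t)$ vanishes only at $t=0$.

Near the diagonal, the Scorza curve has the equation $us_t=0$. The function
$us_t$ is symmetric and equals $-\rho^2$ for $u=0$, therefore
\[
us_t=u^2A(x,y,t)-\rho^2,\qquad
\text{with $A$ holomorphic and }A(x,y,0)=A_0 .
\]
For $t\neq0$ the Scorza curve is disjoint from $\Delta$, and the section
$\rho=w\cdot u$ lifts it to the total space of $\cO(-\Delta)$, with local
fibre coordinate $w$. Let $\cY\to U$ be the closure of these lifts. Away from
the diagonal, its central fibre is $\{\delta=0\}=\widetilde\Gamma_\eta$. Near
the diagonal, $\cY$ is given by
\begin{equation}\label{eq:model}
uw=\rho(t),\qquad w^2=A(x,y,t).
\end{equation}
Indeed, these equations are correct for $t\neq0$. They define a complete
intersection with one-dimensional fibres, which is therefore flat over $U$.

The central fibre of \eqref{eq:model} is $\{uw=0,\ w^2=A_0\}$. Its part $w=0$
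is $\widetilde\Gamma_\eta$. Its part $u=0$ is the curve $w^2=W$ in the total
space of $\cO(-\Delta)_{|\Delta}=\omega_C$, that is, $\widetilde C_\eta$.
Where $A_0\neq0$, the function $w$ is a unit and the fibre is smooth. Over
$(x_i,x_i)$, the functions $u,w$ are coordinates on the surface $w^2=A_0$,
and the fibre is the node $uw=0$. Finally, every component of the fibre is
smooth and dominates $C$, hence has genus at least $g$. The fibre is
therefore stable.
\end{proof}

On $C^{(2)}$, where $x+y$ and $u^2$ are coordinates, the limiting equation
$u^2A_0=0$ defines the transverse union of the diagonal and the image of
$\widetilde\Gamma_\eta$. This is the companion statement of \cite{FI} for the
quotient of the Scorza curve by its involution.

\begin{remark}\label{rem:hodge}
Let $\lambda_{\mathrm{SzH}}$ be the pull-back of the Hodge class under the
rational map $[C,\eta]\mapsto[S(C,\eta)]$ on $\overline{\cS}_g^+$. For $g=3$,
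and with the usual boundary classes, \cite[Theorem 0.2]{FI} asserts that
\[
\lambda_{\mathrm{SzH}}=\tfrac{103}{2}\,\lambda-\tfrac{93}{8}\,\alpha_0
-b_1\beta_1 .
\]
Take a general pencil in $|\cO_{\PP^1\times\PP^1}(2,4)|$, with spin structure
the restriction of $\cO(0,1)$. It has $16$ base points, so an Euler number
count gives $4+16+8=28$ singular members. Each of them is irreducible with
one node and carries a locally free spin structure. The resulting curve
$R\subseteq\overline{\cS}_3^+$ has $R\cdot\lambda=3$ and
$R\cdot\alpha_0=28$, and it misses the other boundary divisors. The formula
above would give $R\cdot\lambda_{\mathrm{SzH}}=-171$. However, $R$ passes
through a general point of $\Tn$, where the rational map is regular. Since a
multiple of the Hodge class is base point free, this forces
$R\cdot\lambda_{\mathrm{SzH}}\geq0$. The formula therefore needs correction.
Theorems \ref{thm:main} and \ref{thm:null} do not depend on it.
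\end{remark}

\begin{thebibliography}{CR2}

\bibitem[B]{B} H. F. Baker, \emph{Abel's theorem and the allied theory,
including the theory of the theta functions}, Cambridge University Press,
1897.

\bibitem[Cor]{Cor} M. Cornalba, \emph{Moduli of curves and
theta-characteristics}, in: Lectures on Riemann surfaces (Trieste, 1987),
World Scientific, 1989, 560--589.

\bibitem[CR1]{CR1} M. G. Cottone and F. Russo, \emph{Smooth and singular
Scorza quartics}, arXiv:2612.32319.

\bibitem[CR2]{CR2} M. G. Cottone and F. Russo, \emph{Explicit Scorza
quartics}, arXiv:2612.32337.

\bibitem[DK]{DK} I. Dolgachev and V. Kanev, \emph{Polar covariants of plane
cubics and quartics}, Adv. Math. \textbf{98} (1993), 216--301.

\bibitem[DN]{DN} R. Donagi and S. Noja, \emph{Schottky versus super Schottky
in genus 4}, arXiv:2609.16131.

\bibitem[F]{F} G. Farkas, \emph{Theta characteristics and their moduli},
arXiv:1201.2557.

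\bibitem[FI]{FI} G. Farkas and E. Izadi, \emph{Szeg\H{o} kernels and Scorza
quartics on the moduli space of spin curves}, arXiv:2409.13303.

\bibitem[Fay]{Fay} J. Fay, \emph{Theta functions on Riemann surfaces},
Lecture Notes in Math. \textbf{352}, Springer, 1973.

\bibitem[GS]{GS} S. Grushevsky and R. Salvati Manni, \emph{The Scorza
correspondence in genus 3}, arXiv:1009.0375.

\bibitem[KZ]{KZ} M. Kontsevich and A. Zorich, \emph{Connected components of
the moduli spaces of Abelian differentials with prescribed singularities},
Invent. Math. \textbf{153} (2003), 631--678.

\bibitem[M]{M} D. Mumford, \emph{Tata lectures on theta I}, Progress in Math.
\textbf{28}, Birkh\"auser, 1983.

\bibitem[TZ]{TZ} H. Takagi and F. Zucconi, \emph{Spin curves and Scorza
quartics}, Math. Ann. \textbf{349} (2011), 623--645.

\bibitem[T]{T} M. Teixidor i Bigas, \emph{Half-canonical series on algebraic
curves}, Trans. Amer. Math. Soc. \textbf{302} (1987), 99--115.

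\bibitem[W]{W} G. Welters, \emph{The surface $C-C$ on Jacobi varieties and
2nd order theta functions}, Acta Math. \textbf{157} (1986), 1--22.

\end{thebibliography}

\end{document}
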